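# Estimation of smooth functionals in regular high-dimensional models: bootstrap chains without Gaussian approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be i.i.d. observations from a $d$-dimensional model whose log-likelihood has $N\ge 2$ derivatives satisfying Cramér type moment conditions in each fixed direction. Let $\hat\theta$ be a consistent maximum likelihood estimator, and let $f_k(\hat\theta)$ be the result of $k$ rounds of bootstrap bias correction of $f(\hat\theta)$. For a functional $f$ of smoothness $s>1$ and all $d\le n$, we bound the $L_p$-error of $f_k(\hat\theta)$ by a constant times
$$n^{-1/2}+(d/n)^{\gamma/2},\qquad \gamma=\min(s,\,N,\,2k+2),$$
and we show that none of the three entries of the minimum can be increased. The estimator is asymptotically efficient if $d\le n^\alpha$, $\alpha\in(0,1)$, and $\gamma>\frac1{1-\alpha}$. For regular models, this removes the Gaussian approximation hypothesis from a theorem of Koltchinskii (2022). No log-concavity, equivariance or sample splitting is needed, and the bias of $\hat\theta$ may be much larger than $n^{-1/2}$.

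## 1. Introduction

This paper concerns efficient estimation of a smooth functional $f(\theta)$ of the parameter of a regular model whose dimension $d$ may be any power $n^\alpha$, $\alpha<1$, of the sample size.

Smoothness thresholds for efficient estimation of general functionals go back to the work of Ibragimov, Nemirovski and Khasminskii [6] on Gaussian white noise. In $d$-dimensional normal models, iterated bootstrap attains the optimal rate
$$n^{-1/2}+(d/n)^{s/2}\tag{1.1}$$
for functionals of smoothness $s$; see [9, 14]. Koltchinskii [10] extended this to general models, assuming that the whole vector $\sqrt n(\hat\theta-\theta)$ is close in law to a centered Gaussian vector. He verified the assumption for certain models with independent components and for log-concave exponential families. He also identified two obstacles to a direct analysis of the maximum likelihood estimator (MLE): the lack of smooth couplings and the lack of concentration inequalities.

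Later work went in several directions. Koltchinskii and Wahl [13] treated the MLE in log-concave location families, using equivariance and a Poincaré inequality. Zhou, Li and Zhang [22] and Chang and Kuchibhotla [4] obtained (1.1) under moment conditions when $\theta$ is the mean of the observations. The sample splitting estimator of Koltchinskii and Li [12] attains (1.1) if a base estimator recovers all linear functionals at rate $n^{-1/2}$.

To give the parametric rate, the general theorems of [10] and [12] thus need a base estimator with bias $O(n^{-1/2})$. The bias of the MLE is often of order $d/n$, so this requirement fails for $d\gg\sqrt n$, the range in which bias reduction matters. For general $Z$-estimators, Lin, Su, Mou, Ding and Wainwright [15] showed that the jackknife restores asymptotic normality for $d$ up to about $n^{2/3}$. Another approach replaces the likelihood equation by one that is insensitive, to high order, to a preliminary estimator [19, 2, 1].

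Our goal is to show that the estimator of [10], built on the ordinary MLE, attains (1.1) in general regular models for all $d\le n$. We also determine how many derivatives of the likelihood and how many bootstrap iterations this takes.

### 1.1. Bias reduction

Let the parameter set $T$ be a Borel subset of a separable Banach space $E$. Except in Theorem 2.3 and Section 3, $E$ is the Euclidean space $\mathbb R^d$. For a $T$-valued estimator $\hat\theta$ and a bounded Borel function $f$ on $T$, put
$$(\mathcal Tf)(t)=\mathbb E_tf(\hat\theta),\qquad \mathcal Bf=\mathcal Tf-f,\qquad f_k=\sum_{j=0}^k(-1)^j\mathcal B^jf .$$
The operator $\mathcal T$ is the transition operator of the *bootstrap chain*, obtained by repeatedly resampling from the fitted model. The estimator $f_k(\hat\theta)$ is the iterated bootstrap estimator [5, 10]. We have
$$\mathbb E_\theta f_k(\hat\theta)-f(\theta)=(-1)^k(\mathcal B^{k+1}f)(\theta),\qquad \sup_T|f_k|\le 2^{k+1}\sup_T|f|.\tag{1.2}$$

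### 1.2. Smoothness classes and notation

Multilinear forms carry the operator norm. For a polynomial $g(h)=\sum_jA_j[h,\dots,h]$ with symmetric $j$-linear forms $A_j$, put $|g|=\max_j\|A_j\|$. Let $\mathcal P_s$ be the space of polynomials of degree less than $s$.

We need smoothness of $f$ only at the true parameter, an interior point $\theta$ of $T$. For $s>1$, let $\|f\|_{s,\theta}$ be the smallest $C$ such that $\sup_T|f|\le C$ and some $g_f\in\mathcal P_s$ with $|g_f|\le C$ satisfies
$$|f(\theta+h)-g_f(h)|\le C\|h\|^s\qquad(\theta+h\in T,\ \|h\|\le1).$$
This norm is dominated by the Hölder norm $\|f\|_{C^s(E)}$ of [10, 12]. Also $\|f\|_{s',\theta}\lesssim\|f\|_{s,\theta}$ for $s'<s$.

The constants in $\lesssim$ and the constants $c,C>0$ depend only on $s,k,p$ and the constants in the assumptions, never on $d$ or $n$. For a random vector $U$, **the notation $U=O(a)$ means that $(\mathbb E\|U\|^q)^{1/q}\le C_qa$ for every $q<\infty$.** Such bounds can be multiplied, by Hölder's inequality. If each coordinate of $U\in\mathbb R^d$ is $O(a)$, then $U=O(\sqrt d\,a)$. We write $W_2$ for the Wasserstein distance and $L_{\psi_1}$ for the sub-exponential Orlicz space.

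## 2. Main results

Let $P_t$, $t\in T\subset\mathbb R^d$, have positive, jointly measurable densities $p_t=e^{\ell_t}$ with respect to a fixed measure. Derivatives are taken in $t$, and $I(t)=P_t(\ell_t'\otimes\ell_t')$ is the Fisher information. Here $\mu F=\int F\,d\mu$. Let $\hat P$ be the empirical measure of i.i.d. observations $X_1,\dots,X_n$. We assume $d\le n$ and put
$$\delta=\sqrt{d/n}.$$

**Assumption A.** For some $r\in(0,1]$, the ball $B=\{t:\|t-\theta\|\le r\}$ lies in the interior of $T$. For every $x$, the function $t\mapsto\ell_t(x)$ is $N\ge2$ times continuously differentiable near $B$. There are constants $M\ge0$, $K$ and $K_q$ such that, for all $a,t\in B$ and all unit vectors $u_1,\dots,u_N$:

- **(A1)** For $1\le j\le N$ and every $q<\infty$,
$$\Big\|\sup_{b\in B}\frac{|\ell_b^{(j)}(X)[u_1,\dots,u_j]|}{(1+\sqrt d\,\|b-a\|)^M}\Big\|_{L_q(P_t)}\le K_q .$$
- **(A2)** The eigenvalues of $I(t)$ are at least $1/K$.
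- **(A3)** For $j=1,2$, $\ \|\ell_a^{(j)}(X)[u_1,\dots,u_j]\|_{L_{\psi_1}(P_t)}\le K$.

For $M=0$, (A1) is Cramér's envelope condition, with higher moments, imposed one direction at a time. Allowing $M>0$ weakens it. Nothing further is assumed about operator norms of the derivatives of the empirical log-likelihood, which can diverge. For given $s,k,p$, the proofs use only finitely many $K_q$.

### 2.1. Bounds on $L_p$-errors and normal approximation

Denote the efficient influence function and its variance by
$$\varphi_f=\langle I(\theta)^{-1}f'(\theta),\ell_\theta'\rangle,\qquad \sigma_f^2(\theta)=\langle I(\theta)^{-1}f'(\theta),f'(\theta)\rangle .$$

**Theorem 2.1.** *Under Assumption A there is $r_0\in(0,r/2]$, depending only on its constants, with the following property. Let $p\ge2$, and let $\hat\theta$ be a consistent root of the likelihood equation in the sense that, for some constant $K'$,*
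$$\mathbb P_t\big\{\|\hat\theta-t\|\le r_0/2,\ \hat P\ell'_{\hat\theta}=0\big\}\ge1-K'\delta^{pN}\quad\text{whenever }\|t-\theta\|\le r_0/2.\tag{2.1}$$
*Let $s>1$, $k\ge0$ and $\gamma=\min(s,N,2k+2)$. Then, for all $d\le n$ and $\|f\|_{s,\theta}\le1$,*
$$\big\|f_k(\hat\theta)-f(\theta)-\hat P\varphi_f\big\|_{L_p(\mathbb P_\theta)}\lesssim\frac{\delta}{\sqrt n}+\delta^\gamma.\tag{2.2}$$
*In particular, $\|f_k(\hat\theta)-f(\theta)\|_{L_p(\mathbb P_\theta)}\lesssim n^{-1/2}+(d/n)^{\gamma/2}$.*

The bound is uniform over any set of points $\theta$ at which the assumptions hold with the same constants. Condition (2.1) asks only for constant accuracy, and the MLE satisfies it under standard hypotheses.

**Proposition 2.1.** *Let Assumption A hold and let $T$ be convex. Let $\hat\theta$ be an estimator that maximizes the likelihood over $T$ whenever the maximum is attained. Then (2.1) holds for every $p$ in each of the following cases.*

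1. *The function $t\mapsto\ell_t(x)$ is concave on $T$ for every $x$.*
2. *The set $T$ is compact with diameter at most $K$, the function $t\mapsto\ell_t(x)$ is continuous on $T$, and for $t\in B$, $a,b\in T$,*
$$\|\ell_a-\ell_b\|_{L_{\psi_1}(P_t)}\le K\|a-b\|,\qquad P_t(\ell_t-\ell_a)\ge K^{-1}\|a-t\|^2 .$$

*In case 1, if $N\ge3$ and $d\log(2n)\le cn$ for a small enough $c$, then (A3) can be dropped, both here and in Theorem 2.1.*

**Corollary 2.1.** *Under the conditions of Theorem 2.1, with $Z$ standard normal,*
$$W_2\big(\sqrt n(f_k(\hat\theta)-f(\theta)),\ \sigma_f(\theta)Z\big)\lesssim\delta+\sqrt n\,\delta^\gamma .$$
*Suppose that $d=o(n^{1-1/\gamma})$, as is the case if $d\le n^\alpha$, $\alpha\in(0,1)$, and $\gamma>\frac1{1-\alpha}$. Then $f_k(\hat\theta)$ is asymptotically efficient: it is asymptotically linear with influence function $\varphi_f$, and $n\mathbb E_\theta(f_k(\hat\theta)-f(\theta))^2-\sigma_f^2(\theta)\to0$.*

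The next theorem shows that each entry of $\gamma$ is sharp. Its first part follows directly from [12]. The infima are over all estimators $\hat f$.

**Theorem 2.2.** *Let $2\le d\le n$.*

1. *In every model satisfying Assumption A,*
$$\sup_{\|f\|_{C^s(\mathbb R^d)}\le1}\ \inf_{\hat f}\ \sup_{\|t-\theta\|\le r/2}\|\hat f-f(t)\|_{L_2(\mathbb P_t)}\gtrsim n^{-1/2}+\delta^s .$$
2. *For every $N\ge2$ there is a model satisfying Assumption A with $\theta=0$, $r=1$ and constants independent of $d,n$, whose MLE satisfies (2.1), and in which the first coordinate obeys*
$$\inf_{\hat f}\sup_{\|t\|\le1/2}\|\hat f-t_1\|_{L_2(\mathbb P_t)}\gtrsim\delta^N .$$
3. *In the model $\mathcal N(t,\mathrm{Id})$, with $\hat\theta=\bar X$ and $f(t)=e^{-\|t\|^2/2}$, we have $|\mathbb E_0f_k(\hat\theta)-f(0)|\gtrsim\delta^{2k+2}$.*

Thus $\lceil s/2\rceil-1$ iterations suffice for (1.1), and fewer do not in general; [10] uses $\lceil s\rceil-2$. Additional iterations affect only the constant, so $s$ need not be known.

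The method also sharpens the Wasserstein form of the main result of [10] (Corollary 2.3 there) in its own setting, where the model is arbitrary and $E$ is a Banach space. The approximating process needs smoothness $s-2$ instead of $s$.

**Theorem 2.3.** *Let $s>2$ and $k\ge s/2-1$, and let $T$ contain the open ball $U$ of radius $r\le1$ about $\theta$. Let $\xi(t)$, $t\in U$, be a centered $E$-valued Gaussian process with covariance operators $\Sigma(t)$. For any estimator $\hat\theta$, put*
$$\delta_\xi^2=n^{-1}\mathbb E\|\xi\|^2_{C^{s-2}(U)},\qquad \eta=\sup_{t\in U}W_{2,\mathbb P_t}\big(\hat\theta,\ t+n^{-1/2}\xi(t)\big).$$
*If $0<\delta_\xi\le1$ and $\|f\|_{s,\theta}\le1$, then under $\mathbb P_\theta$,*
$$W_2\big(f_k(\hat\theta)-f(\theta),\ n^{-1/2}\langle\xi(\theta),f'(\theta)\rangle\big)\lesssim \delta_\xi\frac{\|\Sigma(\theta)\|^{1/2}}{\sqrt n}+\delta_\xi^s+\eta .$$

**Remark 2.1.** Theorem 2.1 is limited to i.i.d. data, the Euclidean norm and polynomial losses. It does not cover the exponential Orlicz losses of [10]. The lower bound $\delta^N$ concerns the whole class of models. Particular families can require less smoothness, as the location families of [13] do.

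### 2.2. Examples and applications

**Exponential families.** Let $\ell_t(x)=\langle t,x\rangle-\Lambda(t)$, with an arbitrary base measure and convex open $T$. Suppose that $T$ contains the ball of radius $2r$ about $\theta$, and that on this ball the spectrum of $\Lambda''$ is bounded above and away from zero. For $t\in B$, $\|u\|=1$ and $|\lambda|\le r$, we have $\log P_te^{\lambda\langle X-P_tX,u\rangle}\lesssim\lambda^2$. So linear forms of the score are sub-exponential. The higher derivatives of $\ell_t$ are, up to sign, joint cumulants of such forms, and are therefore bounded.

Hence Assumption A holds for every $N$, and case 1 of Proposition 2.1 applies. The log-concavity assumed in [10, Corollary 2.8] is therefore not needed for efficiency of $f_k(\hat\theta)$. (Exponential families are treated in [12] with a different estimator.)

**Linear regression with unknown variance.** Let $Y=\langle D,\beta\rangle+\sigma\epsilon$, where $(D,\epsilon)$ is standard normal in $\mathbb R^{d-1}\times\mathbb R$. Let $t=(\sigma^2,\beta)$, with $\sigma^2$ near $1$. Assumption A holds for every $N$ with $M=2$, because
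$$|Y-\langle D,\beta\rangle|\le|Y-\langle D,\beta'\rangle|+d^{-1/2}\|D\|\cdot\sqrt d\,\|\beta-\beta'\|.$$
Condition (2.1) follows from chi-square tail bounds. The MLE of $\sigma^2$ has bias $-\sigma^2(d-1)/n$. Consequently $W_2(\sqrt n(\hat\theta-\theta),\xi)\ge\sigma^2(d-1)/\sqrt n$ for every centered $\xi$. Even in this classical model, the bounds of [10] and [12], applied to the MLE, give nothing better than $d/n$.

**Logistic regression.** Let $\ell_t(D,Y)=Y\langle D,t\rangle-\log(1+e^{\langle D,t\rangle})$ and $\|\theta\|\lesssim1$. Suppose that, for unit $u$, the variables $\langle D,u\rangle$ are uniformly sub-Gaussian with second moments bounded below. Since $|\ell_b^{(j)}[u_1,\dots,u_j]|\le C_j\prod_l|\langle D,u_l\rangle|$, conditions (A1) and (A3) hold for every $N$. To check (A2), restrict the expectation defining $I(t)$ to $\{|\langle D,t\rangle|\le C\}$ for a large $C$. Case 1 of Proposition 2.1 applies.

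In regression, computing $f_k$ requires the law of the design. The higher order jackknife of [8, 11] avoids this. For $n\ge4(k+1)^2$ and $1\le j\le k+1$, let $U_j$ be the average of $f(\hat\theta)$ over all subsamples of size $n_j=\lfloor n/j\rfloor$. Define $c_j$ by $\sum_jc_j=1$ and $\sum_jc_jn_j^{-l}=0$ for $1\le l\le k$.

**Corollary 2.2.** *If Assumption A holds and (2.1) holds for each sample size $n_j$, then (2.2) holds with $\sum_jc_jU_j$ in place of $f_k(\hat\theta)$.*

For correctly specified smooth likelihoods, this extends the range of jackknife inference from $\alpha<2/3$ in [15] to every $\alpha<1$.

### 2.3. Outline of the proofs

We never differentiate $\mathcal Tf$, so no coupling between different parameter values is needed. Section 3 shows that it is enough for $\mathcal B$ to map polynomials, approximately, to polynomials smaller by a factor $\delta^2$.

To verify this, we approximate $\hat\theta-\theta$ by a polynomial $V$ in the derivatives of the empirical log-likelihood. Its terms are contractions along trees. Section 4 bounds their means and fluctuations: each repeated observation closes a cycle and costs a factor $d/n$. Section 5 bounds $\hat\theta-\theta-V$. The main step is a leave-one-out estimate of the Taylor remainder of the score at the random point $V$.

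Several ingredients have precedents. Tensor expansions of the MLE are classical in fixed dimension [17], and counting cycles is familiar from diagram expansions. Schäfer [20] used set partitions to study the iterated bootstrap on polynomials. Lemma 5.1 is a discrete analogue of Meyer's inequality for the divergence operator; compare [3]. The chaining in Lemma 5.3 is in the spirit of [21].

## 3. Polynomial approximation of bootstrap chains

In this section the model is arbitrary and $\delta$ is any number in $(0,1]$.

**Theorem 3.1.** *Let $s>1$, $p\ge1$ and $\eta\ge0$, and let $T$ contain the closed ball of radius $r_1\in(0,1]$ about $\theta$. Suppose that, for each $\|h\|\le r_1$, the estimator $\hat\theta$ under $\mathbb P_{\theta+h}$ is coupled with a random vector $V$ so that, with $\varepsilon=\|h\|+\delta$:*

- *(a) $V=O(\varepsilon)$ and $\big\|\,\|\hat\theta-\theta-V\|\wedge1\big\|_{L_p}\lesssim\varepsilon^s+\eta$.*
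- *(b) For each $g\in\mathcal P_s$ with $|g|\le1$ there is $g^\flat\in\mathcal P_s$, independent of $h$, with $|g^\flat|\lesssim1$ and*
$$|\mathbb Eg(V)-g(h)-\delta^2g^\flat(h)|\lesssim\varepsilon^s .$$

*Then, for $\|f\|_{s,\theta}\le1$ and $k\ge0$, there is $g\in\mathcal P_s$ with $|g-g_f|\lesssim\delta^2$ such that, for $h=0$,*
$$\big\|f_k(\hat\theta)-f(\theta)-(g(V)-\mathbb Eg(V))\big\|_{L_p}\lesssim\delta^s+\delta^{2k+2}+\eta .$$

*Proof.* Put
$$w(t)=(\|t-\theta\|\wedge1)^s+\delta^s+\eta,\qquad \bar g(t)=g(t-\theta)\,\big((2-\|t-\theta\|)_+\wedge1\big).$$
Let $g\in\mathcal P_s$ and $|g|\le1$. Then $|\bar g(t)-\bar g(t')|\lesssim\|t-t'\|\wedge1$ and $|\bar g(\theta+v)-g(v)|\lesssim\|v\|^s$ on all of $E$. For $\|h\|\le r_1$, (a) therefore gives
$$\|w(\hat\theta)\|_{L_p}+\|\bar g(\hat\theta)-g(V)\|_{L_p}\lesssim w(\theta+h).\tag{3.1}$$
Together with (b), this yields
$$\mathcal Tw\lesssim w,\qquad \big|\mathcal B\bar g-\delta^2\overline{g^\flat}\big|\lesssim w\tag{3.2}$$
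on the ball of radius $r_1$. Outside that ball $w\gtrsim1+\eta$, so (3.2) holds on all of $T$.

By the first bound in (3.2), $|F|\lesssim w$ implies $|\mathcal BF|\lesssim w$. Starting from $|f-\bar g_f|\lesssim w$, we obtain by induction polynomials $g_j\in\mathcal P_s$, with $g_0=g_f$, such that
$$|g_j|\lesssim1,\qquad|\mathcal B^jf-\delta^{2j}\bar g_j|\lesssim w,\qquad 0\le j\le k+1 .$$
By (1.2), the bias of $f_k(\hat\theta)$ is $\lesssim\delta^{2k+2}+\delta^s+\eta$.

Put $g=\sum_{j\le k}(-\delta^2)^jg_j$. Then $|f_k-\bar g|\lesssim w$, and (3.1) with $h=0$ gives $\|f_k(\hat\theta)-g(V)\|_{L_p}\lesssim\delta^s+\eta$. It remains to center both variables and add the bias. ∎

## 4. Concentration bounds for tree statistics

In Sections 4 and 5, (A1) and (A2) are in force and $\delta=\sqrt{d/n}$. The observations have law $Q=P_{\theta+h}$ with $\|h\|\le r$, and $\varepsilon=\|h\|+\delta\le2$.

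### 4.1. Preliminary facts

**Lemma 4.1.** *Let $\|F\|_*=\sup_{t\in B}\|F\|_{L_2(P_t)}<\infty$. For $a,a+v\in B$ and $1\le j\le N$,*
$$P_{a+v}F=\sum_{i<j}\frac1{i!}P_a\Big(F\,\frac{p_a^{(i)}}{p_a}\Big)[v,\dots,v]+O(\|F\|_*\|v\|^j),$$
*and the multilinear forms in the sum have norms $\lesssim\|F\|_*$.*

*Proof.* At unit vectors, $p_t^{(i)}/p_t$ is a sum of products of directional derivatives of $\ell_t$. By (A1), it is bounded in $L_2(P_t)$ for $i\le N$. Apply Taylor's formula with integral remainder to $p_{a+v}(x)$, multiply by $F(x)$, and use Fubini's theorem and the Cauchy–Schwarz inequality. ∎

Taking $F=1$ and $j=2$ gives $P_a\ell_a'=0$. Taking $F=\langle\ell_a',u\rangle$ then gives $P_b\ell_a'=I(a)(b-a)+O(\|b-a\|^2)$. Since $P_t(\ell_a'-\ell_b')=P_b\ell_a'+(P_t-P_b)(\ell_a'-\ell_b')$, we get, for $a,b,t\in B$,
$$P_t(\ell_a'-\ell_b')=I(a)(b-a)+O\big(\|b-a\|(\|b-a\|+\|b-t\|)\big).$$
Using (A2), we now fix $r_0\le r/2$ so that
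$$\langle P_t(\ell_a'-\ell_b'),b-a\rangle\ge\frac{\|b-a\|^2}{2K}\quad\text{for all }a,b,t\in B_0:=\{t:\|t-\theta\|\le r_0\}.\tag{4.1}$$

### 4.2. Means and fluctuations

Take a finite tree and attach to each vertex a multilinear form with one argument for each incident edge. To *contract* these forms, assign a standard basis vector to each edge, multiply the values of the forms, and sum over all assignments.

Put $Y_j(x)=\ell^{(j)}_\theta(x)-P_\theta\ell_\theta^{(j)}$ for $1\le j<N$. Suppose that $m\ge1$ vertices carry forms $Y_{j_1}(x_1),\dots,Y_{j_m}(x_m)$, and the others carry nonrandom forms of norm $\lesssim1$ that do not depend on $h$. Let $H(x_1,\dots,x_m)$ be the contraction, and put $W(\mu)=\int H\,d\mu^{\otimes m}$. We call
$$W=W(\hat P)=n^{-m}\sum_{i_1,\dots,i_m}H(X_{i_1},\dots,X_{i_m})\tag{4.2}$$
a *tree statistic of degree $m$*. A random vector is a tree statistic if its inner product with a unit vector $u$ is obtained in this way, with $u$ placed at a fixed leaf. The sizes of all trees below, and the numbers of terms in sums of tree statistics, are bounded by constants.

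Substituting vector tree statistics for all the arguments of a bounded nonrandom form, or for all but one, gives a tree statistic whose degree is the sum of their degrees. The same holds for the form $\hat PY_j$, with the degree increased by one.

For $J\subset\{1,\dots,n\}$, let $W_J$ be the part of (4.2) coming from tuples that contain every element of $J$.

**Theorem 4.1.** *Let $W$ be a scalar tree statistic of degree $m$, and let $|J|\in\{1,2\}$. Then*
$$|\mathbb EW|\lesssim\varepsilon^m,\qquad W-\mathbb EW=O\Big(\frac{\varepsilon^{m-1}}{\sqrt n}\Big),\qquad W_J=O\Big(d^{-1/2}\Big(\frac{\sqrt d}{n}\Big)^{|J|}\Big).\tag{4.3}$$
*Moreover, there is a polynomial $g_W$ of bounded degree, independent of $h$, with $|g_W|\lesssim1$ and*
$$\mathbb EW=W(Q)+\delta^2g_W(h)+O(\|h\|^N).\tag{4.4}$$
*For a vector tree statistic of degree $m$, we have $W=O(\varepsilon^m)$ and $W_J=O((\sqrt d/n)^{|J|})$.*

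*Proof.* *Step 1: contractions of independent forms.* Choose a root and contract from the leaves. Each vertex other than the root inserts the vectors received from its children into its form, and passes the resulting vector to its parent. This shows that a contraction of nonrandom forms along a tree is bounded by the product of their norms.

Suppose instead that $\nu\ge1$ vertices carry independent random forms whose values at fixed unit vectors are $O(1)$. Take one of them as the root. Each random form is independent of the vectors it receives. Conditioning on these vectors, a random vertex other than the root costs a factor $O(\sqrt d)$, and the root costs $O(1)$. So the contraction is $O(d^{(\nu-1)/2})$ times the product of the norms of the nonrandom forms.

*Step 2: repeated observations.* Let $\pi$ be a partition of $\{1,\dots,m\}$ into $b$ blocks, and let $H_\pi$ be $H$ with the variables in each block identified. Merge the vertices of each block. The resulting connected multigraph has the same edges as the tree and $m-b$ fewer vertices. A spanning tree of it therefore omits exactly $m-b$ edges.

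Fixing the basis vectors on the omitted edges writes $H_\pi$ as a sum of $d^{m-b}$ contractions along a tree. In each of them, a block $\beta$ carries a form $Z_\beta(x_\beta)$. Its value at unit vectors is a product of $|\beta|$ values of forms $Y_j(x_\beta)$ at unit vectors, and is therefore $O(1)$ under every $P_t$, $t\in B$. In particular, $\|QZ_\beta\|\lesssim1$. If $|\beta|=1$, then $P_\theta Z_\beta=0$, and Lemma 4.1 gives $\|QZ_\beta\|\lesssim\|h\|$.

*Step 3: summation.* Allow also $J=\emptyset$, for which $W_J=W$. Group the tuples in $W_J$ by their pattern $\pi$ of equal indices and by the blocks that receive the indices in $J$. For every other block, write $Z_\beta=QZ_\beta+(Z_\beta-QZ_\beta)$, and expand. Consider a term in which $\nu$ blocks are centered and $\nu_1$ singleton blocks are replaced by their means.

Summing over the indices of the blocks replaced by means gives a factor at most $n^{b-|J|-\nu}$. The summand is centered in each of the $\nu$ remaining free observations. Split the sum according to the order of their indices. Then apply, successively from the largest index, Burkholder's inequality
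$$\Big\|\sum_i\zeta_i\Big\|_{L_q}\le C_q\Big(\sum_i\|\zeta_i\|_{L_q}^2\Big)^{1/2},\qquad q\ge2,$$
for martingale differences $\zeta_i$. This gives a factor $\lesssim n^{\nu/2}$. If $\nu+|J|\ge1$, Steps 1 and 2 show that the term is
$$O\big(n^{-m}d^{m-b}\,n^{b-|J|-\nu/2}\,d^{(\nu+|J|-1)/2}\|h\|^{\nu_1}\big)=O\Big(d^{-1/2}\Big(\frac{\sqrt d}n\Big)^{|J|}\delta^{2(m-b)+\nu}\|h\|^{\nu_1}\Big).$$
This proves the last bound in (4.3).

For $J=\emptyset$ we have $2(m-b)+\nu+\nu_1\ge m$. Indeed, $2(|\beta|-1)\ge|\beta|$ when $|\beta|\ge2$, and each singleton is counted in $\nu+\nu_1$. So the terms with $\nu\ge1$, which have mean zero, are $O(d^{-1/2}\delta\varepsilon^{m-1})$. The terms with $\nu=0$ are nonrandom and are $\lesssim\delta^{2(m-b)}\|h\|^{\nu_1}\lesssim\varepsilon^m$. This completes the proof of (4.3).

For vectors, apply the first bound in (4.3) in the direction of $\mathbb EW$, and the other two in each coordinate.

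*Step 4: the mean.* We have
$$\mathbb EW=\sum_\pi\frac{n(n-1)\cdots(n-b+1)}{n^m}\,Q^{\otimes b}H_\pi,\qquad b=|\pi|.\tag{4.5}$$
By Lemma 4.1, the form $P_{\theta+h}Z_\beta$ is a polynomial in $h$ with coefficients of bounded norm, plus a form of norm $\lesssim\|h\|^N$. By Steps 1 and 2,
$$Q^{\otimes b}H_\pi=d^{m-b}\big(g_\pi(h)+O(\|h\|^N)\big),\qquad|g_\pi|\lesssim1 .$$
For $b<m$, the weight in (4.5) times $d^{m-b}$ is at most $\delta^2$. For $b=m$, we have $Q^{\otimes m}H_\pi=W(Q)$, and the weight is $1+O(1/n)=1+O(\delta^2)$. This proves (4.4). ∎

## 5. Stochastic expansion of the maximum likelihood estimator

### 5.1. The approximating statistic

Write $I=I(\theta)$, and let
$$S_v(x)=\sum_{j=1}^{N-1}\frac{Y_j(x)[v,\dots,v,\cdot\,]}{(j-1)!}$$
be the centered Taylor polynomial of $\ell'_{\theta+v}(x)$. By Lemma 4.1,
$$P_{\theta+v}S_v=Iv+A(v)+O(\|v\|^N),\qquad\|v\|\le r,\tag{5.1}$$
where $A$ is a polynomial map whose terms have degrees $2,\dots,N-1$ and coefficients of bounded norm. For $\mu=\hat P$ or $\mu=Q$, define
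$$\Phi_\mu(v)=I^{-1}(\mu S_v-A(v)),\qquad V_0(\mu)=0,\qquad V_{l+1}(\mu)=\Phi_\mu(V_l(\mu)).$$
Put $V_l=V_l(\hat P)$ and $V=V_{N-1}$. As a function of the data, $V$ does not depend on $h$.

We have $V_1=I^{-1}\hat P\ell_\theta'$. By induction, $V_{l+1}-V_l$ is a sum of tree statistics of degree at least $l+1$. Indeed, after telescoping, each term of $\Phi_{\hat P}(V_l)-\Phi_{\hat P}(V_{l-1})$ contains $V_l-V_{l-1}$ and at least one further factor $\hat PY_j$, $V_l$ or $V_{l-1}$. Theorem 4.1 gives, for $i\ne j$,
$$V=O(\varepsilon),\qquad \Phi_{\hat P}(V)-V=O(\varepsilon^N),\qquad V_{\{i\}}=O\Big(\frac{\sqrt d}n\Big),\qquad V_{\{i,j\}}=O\Big(\frac d{n^2}\Big).\tag{5.2}$$

By (5.1), $\Phi_Q(h)=h+O(\|h\|^N)$. Since $\|QY_j\|\lesssim\|h\|$ and $A$ has no linear term, $\|\Phi_Q(v)-\Phi_Q(h)\|\lesssim\|h\|\,\|v-h\|$ for $\|v\|\lesssim\|h\|$. By induction, $\|V_l(Q)-h\|\lesssim\|h\|^{l+1}$ for $l<N$. Thus
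$$V_{N-1}(Q)=h+O(\|h\|^N).\tag{5.3}$$

The rest of this section proves the following expansion.

**Theorem 5.1.** *Suppose that Assumption A and (2.1) hold, $d\le cn$ for a small enough $c$, and $\|h\|\le r_0/2$. Then*
$$\big\|\,\|\hat\theta-\theta-V\|\wedge1\big\|_{L_p}\lesssim\varepsilon^N .$$

### 5.2. The remainder of the score

Let $\mathbb E_i$ denote integration with respect to $X_i$ alone.

**Lemma 5.1.** *Let $G_i$ and $G_{ij}$, $1\le i,j\le n$, be real functions of the sample, with $G_i\in L_q$ for some $q\in[2,\infty)$ and $G_{ij}$ not depending on $X_j$. Then*
$$\Big\|\sum_i(G_i-\mathbb E_iG_i)\Big\|_{L_q}\le C_q\Big(\sum_{i,j}\|G_i-G_{ij}\|_{L_q}^2\Big)^{1/2}.$$

*Proof.* On $\{-1,1\}^n$ with the uniform measure, put $D_iF(\omega)=(F(\omega)-F(\omega^i))/2$, where $\omega^i$ is $\omega$ with its $i$-th sign changed. Put $\Delta=\sum_iD_i$. We use the discrete Riesz transform inequality of Lust-Piquard [16], in the form given in [7, Section 6]: for $2\le q<\infty$ and all $F_1,\dots,F_n$,
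$$\Big\|\sum_i\Delta^{-1/2}D_iF_i\Big\|_q\le C_q\Big\|\Big(\sum_i|D_iF_i|^2\Big)^{1/2}\Big\|_q .$$
(For $q=2$, which suffices for all our results with $p=2$, this is the Cauchy–Schwarz inequality in the Walsh basis.)

By Minkowski's inequality, the right side is at most $C_q(\sum_i\|D_iF_i\|_q^2)^{1/2}$. Taking all $F_i$ equal to $F$ gives $\|\Delta^{1/2}F\|_q\le C_q(\sum_j\|D_jF\|_q^2)^{1/2}$. Next replace $F_i$ by $\Delta^{1/2}F_i$ and use that $D_i$ is a contraction. We obtain
$$\Big\|\sum_iD_iF_i\Big\|_q\le C_q\Big(\sum_i\|\Delta^{1/2}F_i\|_q^2\Big)^{1/2}\le C_q^2\Big(\sum_{i,j}\|D_jF_i\|_q^2\Big)^{1/2}.\tag{5.4}$$

Let $X'$ be an independent copy of the sample $X$. Let $X^\omega$ have $l$-th entry $X_l$ if $\omega_l=1$ and $X_l'$ otherwise, and put $F_i(\omega)=G_i(X^\omega)$. Then $G_i-\mathbb E_iG_i=2\,\mathbb E[D_iF_i(1,\dots,1)\mid X]$. Moreover, the law of $\sum_iD_iF_i(\omega)$ does not depend on $\omega$. By Jensen's inequality, the left side of the lemma is at most $2\|\sum_iD_iF_i\|_{L_q}$, with the norm taken over $(X,X',\omega)$.

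Apply (5.4) conditionally on $(X,X')$, and then Minkowski's inequality. Finally, $\|D_jF_i\|_{L_q}\le\|G_i-G_{ij}\|_{L_q}$, because $D_j$ annihilates $G_{ij}(X^\omega)$. ∎

Choose a $C^1$ function $\chi:\mathbb R^d\to[0,1]$ with $\|\chi'\|\lesssim1$, equal to $1$ for $\|v\|\le r/2$ and to $0$ for $\|v\|\ge3r/4$. Define on all of $\mathbb R^d$
$$R_v(x)=\chi(v)\Big(\ell'_{\theta+v}(x)-\sum_{j=1}^{N-1}\frac{\ell_\theta^{(j)}(x)[v,\dots,v,\cdot\,]}{(j-1)!}\Big),\qquad\rho(v)=QR_v .$$
This remainder has order $N-1$ in $v$. The next lemma shows that centering gains one more order, even at the random point $V$.

**Lemma 5.2.** *We have $\ n^{-1}\sum_iR_V(X_i)-\rho(V)=O(\varepsilon^N)$.*

*Proof.* *Step 1.* Write $U=O_i(\lambda)$ if $U=U'+U''$, where $U'$ does not depend on $X_i$ and $\|U'\|+\sqrt d\,\|U''\|=O(\lambda)$. We claim that if $U_0=O_i(1)$ and $U_l=O_i(\lambda_l)$ for $1\le l\le N$, then
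$$\mathbf 1\{\|U_0\|\le r\}\ \ell^{(N)}_{\theta+U_0}(X_i)[U_1,\dots,U_N]=O(\lambda_1\cdots\lambda_N).\tag{5.5}$$

Let $a$ be the projection of $\theta+U_0'$ onto $B$. On the event $\|U_0\|\le r$ we have $\sqrt d\,\|\theta+U_0-a\|\le\sqrt d\,\|U_0''\|=O(1)$. Split each $U_l$, and consider a term with $j$ arguments of type $U''$. Expand these arguments in the standard basis. By the Cauchy–Schwarz inequality, the term is bounded by the product of the norms of its arguments times
$$(1+\sqrt d\,\|U_0''\|)^M\Big(\sum\mathcal E^2\Big)^{1/2}.$$
The sum runs over $d^j$ suprema $\mathcal E$ of the form in (A1). Their center $a$ and their unit directions do not depend on $X_i$. Conditioning on the other observations shows that $(\sum\mathcal E^2)^{1/2}=O(d^{j/2})$. This proves (5.5).

*Step 2.* The bracket in the definition of $R_v$, evaluated at a vector $u$, equals
$$\int_0^1\frac{(1-\tau)^{N-2}}{(N-2)!}\,\ell^{(N)}_{\theta+\tau v}[v,\dots,v,u]\,d\tau .$$
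Its derivative in a direction $z$ is the Taylor remainder of $\ell''_{\theta+v}[z,u]$, namely
$$\int_0^1\frac{(1-\tau)^{N-3}}{(N-3)!}\,\ell^{(N)}_{\theta+\tau v}[v,\dots,v,z,u]\,d\tau ,$$
or simply $\ell''_{\theta+v}[z,u]$ if $N=2$. For nonrandom $v$ and unit $u$, it follows that
$$\|\langle R_v,u\rangle\|_*\lesssim\|v\|^{N-1},\qquad\|\rho'(v)\|\lesssim\|v\|^{N-2}.\tag{5.6}$$

Now let $U,\tilde U=O_i(\varepsilon)$ and $U-\tilde U=O_i(\lambda)$, and let $u$ be a unit vector not depending on $X_i$. Apply (5.5) to the two formulas above, integrating the derivative along the segment from $\tilde U$ to $U$. We get
$$\langle R_U(X_i),u\rangle=O(\varepsilon^{N-1}),\qquad\langle R_U(X_i)-R_{\tilde U}(X_i),u\rangle=O(\lambda\varepsilon^{N-2}).\tag{5.7}$$
The derivative of $\chi$ contributes only $O(\lambda\varepsilon^{N-1})$ to the second bound.

*Step 3.* The vector $V^i=V-V_{\{i\}}$ does not depend on $X_i$. Neither does $V_{\{j\}}-V_{\{i,j\}}$, for $j\ne i$. Since $d\le n$, (5.2) gives
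$$V,\,V^i,\,V^j=O_i(\varepsilon),\qquad V-V^i=O_i(\delta^2),\qquad V-V^j=O_i(\sqrt d/n).$$

For a fixed unit vector $u$, apply Lemma 5.1 with $G_i=\langle R_V(X_i),u\rangle$, $G_{ii}=0$ and $G_{ij}=\langle R_{V^j}(X_i),u\rangle$ for $j\ne i$. By (5.7),
$$\frac1n\sum_i(G_i-\mathbb E_iG_i)=O\Big(\frac{\varepsilon^{N-1}}{\sqrt n}+\frac{\sqrt d}n\varepsilon^{N-2}\Big).$$
Using this in each coordinate, we obtain
$$\frac1n\sum_i\big(R_V(X_i)-\mathbb E_iR_V(X_i)\big)=O(\delta\varepsilon^{N-1}+\delta^2\varepsilon^{N-2})=O(\varepsilon^N).$$

Next, the vector $\mathbb E_iR_V(X_i)-\rho(V^i)=\mathbb E_i\big(R_V(X_i)-R_{V^i}(X_i)\big)$ does not depend on $X_i$. We may therefore take its direction as $u$ in (5.7), which shows that it is $O(\delta^2\varepsilon^{N-2})$.

Finally, (5.2) and (5.6) give $\rho(V^i)-\rho(V)=O(\varepsilon^{N-2}\sqrt d/n)$, and $\sqrt d/n\le\delta^2$. Adding the three bounds proves the lemma. ∎

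### 5.3. Stability of the likelihood equation

**Lemma 5.3.** *Let $\Omega\subset\mathbb R^d$ be convex with diameter $\lesssim1$. Let $\phi_a(x)$, $a\in\Omega$, take values in $\mathbb R$ or $\mathbb R^d$ and be continuous in $a$. Suppose that $\|\langle\phi_a-\phi_b,u\rangle\|_{L_{\psi_1}(Q)}\lesssim\|a-b\|$ for unit $u$. For each $\kappa>0$ there is $c>0$ such that, if $d\le cn$, then with probability at least $1-Ce^{-cn}$,*
$$\|(\hat P-Q)(\phi_a-\phi_b)\|\le\kappa(\|a-b\|+\delta^N)\quad\text{for all }a,b\in\Omega .$$

*Proof.* For $j\ge0$, take a $2^{-j}\delta^N$-net $\Omega_j$ of $\Omega$ with $\log|\Omega_j|\lesssim d(j+\log(e/\delta))$. Fix $\lambda\in(0,1)$ and put $y_j=\lambda+\delta^2(j+\log(e/\delta))$. Use Bernstein's inequality, a $1/2$-net of the unit sphere and a union bound. With probability at least $1-Ce^{-\lambda n}$,
$$\|(\hat P-Q)(\phi_a-\phi_b)\|\lesssim\|a-b\|(\sqrt{y_j}+y_j)\quad\text{for all }j\text{ and all }a,b\in\Omega_j\cup\Omega_{j+1}.$$
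If $\|a-b\|\le\delta^N$, chaining through the nets bounds the increment by $C\delta^N\sum_j2^{-j}(\sqrt{y_j}+y_j)$. This is at most $\kappa\delta^N$ when $\lambda$ and $\delta$ are small enough. For general $a,b$, divide the segment into at most $1+\|a-b\|/\delta^N$ pieces of length at most $\delta^N$. ∎

*Proof of Theorem 5.1.* By (A3), Lemma 5.3 applies to $\phi_a=\ell_a'$ on $B_0$. Take $\kappa=1/(4K)$ and use (4.1). Since $e^{-cn}\lesssim\delta^{pN}$, outside an event of probability $\lesssim\delta^{pN}$ we have
$$\|a-b\|\lesssim\|\hat P\ell_a'-\hat P\ell_b'\|+\delta^N\quad\text{for all }a,b\in B_0.\tag{5.8}$$
This is the only use of (A3) in the proof of Theorem 2.1.

Let $\|v\|\le r_0$. Then $\ell'_{\theta+v}(x)-S_v(x)-R_v(x)$ does not depend on $x$, and $P_{\theta+v}\ell'_{\theta+v}=0$. By (5.1),
$$\begin{aligned}\hat P\ell'_{\theta+v}&=(\hat P-P_{\theta+v})(S_v+R_v)\\&=I(\Phi_{\hat P}(v)-v)+(\hat P-Q)R_v+(Q-P_{\theta+v})R_v+O(\|v\|^N),\end{aligned}$$
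where the last error is a nonrandom function of $v$. By Lemma 4.1 and (5.6), $\|(Q-P_{\theta+v})R_v\|\lesssim\|h-v\|\,\|v\|^{N-1}$. Substituting $v=V$ and using (5.2) and Lemma 5.2, we get
$$\mathbf 1\{\|V\|\le r_0\}\,\hat P\ell'_{\theta+V}=O(\varepsilon^N).$$

By Markov's inequality, $\mathbb P\{\|V\|>r_0\}\lesssim\varepsilon^{pN}$. By (2.1), $\hat\theta$ is a root lying in $B_0$, outside an event of probability $\lesssim\delta^{pN}$. Off the three exceptional events, apply (5.8) with $a=\hat\theta$ and $b=\theta+V$. On them, use the truncation at $1$. ∎

## 6. Proofs of the main results

**Proof of Theorem 2.1.** If $d>cn$, then (2.2) follows from the second bound in (1.2). So let $d\le cn$. Replacing $s$ by $\min(s,N)$, we may assume that $s\le N$.

We apply Theorem 3.1 with $r_1=r_0/2$, $\eta=0$ and the statistic $V$ of Section 5. Condition (a) follows from (5.2) and Theorem 5.1. If $g\in\mathcal P_s$ and $|g|\le1$, then $g(V)-g(0)$ is a sum of tree statistics. By (4.4) and (5.3),
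$$\mathbb Eg(V)=g(V_{N-1}(Q))+\delta^2g^\flat(h)+O(\|h\|^N)=g(h)+\delta^2g^\flat(h)+O(\|h\|^N),$$
with $|g^\flat|\lesssim1$. Deleting the terms of degree at least $s$ from $g^\flat$ costs $O(\|h\|^s)$, so (b) holds.

Now let $h=0$ and let $g$ be the polynomial given by Theorem 3.1. Note that $\langle f'(\theta),V_1\rangle=\hat P\varphi_f$. Up to an additive constant, $g(V)-\hat P\varphi_f$ is a sum of tree statistics of degree at least $2$, plus $\delta^2$ times a sum of tree statistics of degree at least $1$. By (4.3),
$$g(V)-\mathbb Eg(V)=\hat P\varphi_f+O(\delta/\sqrt n).\tag{6.1}$$
This proves (2.2). The last claim follows since $\hat P\varphi_f=O(n^{-1/2})$. ∎

**Proof of Proposition 2.1.** We may assume $d\le cn$, since otherwise (2.1) is trivial for a large $K'$. Let $\|t-\theta\|\le r_0/2$ and $Q=P_t$.

In case 2, apply Lemma 5.3 to $\phi_a=\ell_a$ on $T$ with a small $\kappa$. With probability at least $1-Ce^{-cn}$, every $a$ with $\|a-t\|\ge r_0/2$ has smaller likelihood than $t$.

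In case 1, (4.1) gives $P_t(\ell_t-\ell_a)\ge\|a-t\|^2/(4K)$ on $B_0$. Lemma 5.3 on $B_0$ then gives the same conclusion on the sphere $\|a-t\|=r_0/2$, and concavity extends it outside the sphere. In both cases the maximum is attained, and every maximizer lies in the open ball and is a root.

For the last assertion, let $a\in B_0$ and $\|u\|=1$. The variable $F_{a,u}=-\ell_a''[u,u]$ is nonnegative, has bounded second moment, and has mean at least $1/(2K)$ by (4.1). The one-sided Bernstein inequality gives $\hat PF_{a,u}\ge1/(4K)$, outside an event of probability $e^{-c'n}$ for a constant $c'>0$. If $d\log(2n)\le cn$, we can take a union bound over an $n^{-M-3}$-net of pairs $(a,u)$.

By (A1) with $j=2,3$, applied in coordinates, the Lipschitz constant of $(a,u)\mapsto\hat PF_{a,u}$ is $O(d^{(M+3)/2})$. By Markov's inequality, $-\hat P\ell_a''\succeq\mathrm{Id}/(8K)$ on all of $B_0$, outside an event of probability $\lesssim\delta^{pN}$. This gives (5.8). Since $\hat P\ell_t'=O(\delta)$, it also gives the required comparison on the sphere $\|a-t\|=r_0/2$, outside a further event of probability $\lesssim\delta^{pN}$. ∎

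**Proof of Corollary 2.1.** Rio's bound [18, Theorem 4.1] gives
$$W_2\big(\sqrt n\,\hat P\varphi_f,\ \sigma_f(\theta)Z\big)\lesssim\frac{(P_\theta\varphi_f^4)^{1/2}}{\sigma_f(\theta)\sqrt n}$$
when $\sigma_f(\theta)>0$; otherwise the left side vanishes. Since $\|\varphi_f\|_{L_4}\lesssim\|f'(\theta)\|\lesssim\sigma_f(\theta)\lesssim1$, the bound is $\lesssim n^{-1/2}\le\delta$. Combine this with (2.2). ∎

**Proof of Corollary 2.2.** Since $n/n_j\in[j,j+\frac12]$, Lagrange's interpolation formula gives $|c_j|\lesssim1$. As before, we may assume that $d\le cn$ and $s\le N$. On a subsample of size $n_j$, the bound $|f-\bar g_f|\lesssim w$, together with (3.1) and (6.1) for $g=g_f$, gives
$$\|f(\hat\theta)-\mathbb Eg_f(V)-\hat P\varphi_f\|_{L_p}\lesssim\delta/\sqrt n+\delta^s .$$
The kernels of the tree statistics in $g_f(V)$ do not depend on the sample size. In (4.5) with $Q=P_\theta$, the term with $b=m$ vanishes, and $|Q^{\otimes b}H_\pi|\lesssim d^{m-b}$. Hence
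$$\mathbb Eg_f(V)=f(\theta)+\sum_{l\ge1}a_ln_j^{-l},$$
a sum with boundedly many terms, where $a_l$ does not depend on $j$ and $|a_l|\lesssim d^l$. The weights $c_j$ remove the terms with $l\le k$, leaving $O(\delta^{2k+2})$. Averaging the linear term over subsamples gives the full sample mean of $\varphi_f$. ∎

**Proof of Theorem 2.2.** We use the following result [12, Proposition 2.2]. Suppose that the cube $\|t-\theta\|_\infty\le\lambda/\sqrt n$ lies in the parameter set, that $P_t(\ell_t-\ell_\theta)\le C^2\|t-\theta\|^2$ on it, and that $C\lambda$ is small enough. Then the supremum over $\|f\|_{C^s}\le1$ of the minimax mean squared error on the cube is
$$\gtrsim\big(\lambda^2/n+(\lambda^2d/n)^s\big)\wedge1 .$$

*Part 1.* The divergence bound follows from $P_t\ell_t'=0$ and $\|P_t\ell_a''\|\lesssim1$. For $\lambda\le r/2$, the cube lies in the ball of radius $r/2$.

*Part 2.* Apply the cited result to the model $\mathcal N(y,\mathrm{Id})$, $y\in\mathbb R^{d-1}$, with $s=N$ and a small $\lambda\le1/4$. It gives a functional $\phi$ with $\|\phi\|_{C^N}\le1$ whose minimax $L_2$-error on $\|y\|\le1/4$ is $\gtrsim\delta^N$. Convolve $\phi$ with a sufficiently narrow smooth kernel and subtract a constant. The lower bound persists, and now $\phi$ is smooth, $\phi(0)=0$, and $\|\phi^{(j)}\|\le1$ for $1\le j\le N$.

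For $t=(t_1,y)$, put
$$\Psi(t)=(t_1-\phi(y),\,y),\qquad P_t=\mathcal N(\Psi(t),\mathrm{Id}).$$
On the unit ball, $|\ell_b^{(j)}(x)[u_1,\dots,u_j]|\lesssim1+|x_1|+|\langle x,u_1\rangle|$ for $j\le N$. This gives (A1) and (A3). The map $\Psi^{-1}$ is $2$-Lipschitz, which gives (A2), and also (2.1) for the MLE $\Psi^{-1}(\bar X)$.

The points $t=(\phi(y),y)$ with $\|y\|\le1/4$ have norm at most $1/2$. On this submodel the first coordinate of each observation is independent noise. Estimating $t_1$ is therefore the same problem as estimating $\phi(y)$.

*Part 3.* We have $(\mathcal T^jf)(0)=F(j)$, where $F(x)=(1+x/n)^{-d/2}$. By the mean value theorem for finite differences, $(\mathcal B^{k+1}f)(0)=F^{(k+1)}(x)$ for some $x\in[0,k+1]$. Since $d\le n$,
$$|F^{(k+1)}(x)|\ge\Big(\frac d{2n}\Big)^{k+1}\Big(1+\frac{k+1}n\Big)^{-d/2-k-1}\gtrsim\delta^{2k+2}.$$
Now use (1.2). ∎

**Proof of Theorem 2.3.** Put $\zeta=\xi/\sqrt n$. By equivalence of Gaussian moments, $\|\zeta\|_{C^{s-2}(U)}=O(\delta_\xi)$. Apply Theorem 3.1 with $\delta=\delta_\xi$, $p=2$, $r_1=r/2$ and $V=h+\zeta(\theta+h)$, optimally coupled with $\hat\theta-\theta$. Condition (a) is immediate.

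For (b), the process is centered, so
$$\mathbb Eg(V)-g(h)=\sum_{j\ge2}\frac1{j!}\,\mathbb Eg^{(j)}(h)[\zeta(\theta+h),\dots,\zeta(\theta+h)].$$
Replace $\zeta(\theta+h)$ by its Taylor polynomial of degree less than $s-2$. The error is $O(\delta_\xi^2\|h\|^{s-2})=O(\varepsilon^s)$. The result is a polynomial in $h$ with coefficients of norm $\lesssim\delta_\xi^2$. Deleting its terms of degree at least $s$ gives (b).

Let $g$ be the polynomial given by Theorem 3.1, and put $G(v)=g(v)-\langle v,f'(\theta)\rangle$. Then $G'(\zeta(\theta))=O(\delta_\xi)$. The Gaussian Poincaré inequality gives $\operatorname{Var}G(\zeta(\theta))\lesssim n^{-1}\|\Sigma(\theta)\|\delta_\xi^2$, which completes the proof. ∎
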